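\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\cS}{{\cal S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Edmonds' branching theorem for vertex-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf rooted $k$-connected} if it has $k$ internally disjoint paths from its root to every other vertex. We prove that every such digraph contains $k$ arc-disjoint out-branchings such that, for every $j$, the union of any $j$ of them is rooted $j$-connected. Consequently, if $k=k_1+\cdots+k_m$, then the digraph decomposes into $m$ arc-disjoint spanning subdigraphs, the $i$th of which is rooted $k_i$-connected. So rooted vertex-connectivity splits without loss, as rooted arc-connectivity does by Edmonds' branching theorem. The stronger statement conjectured by Frank, that the branchings can be chosen independent, was disproved by Huck. Our result and Edmonds' theorem are special cases of one packing theorem with prescribed root sets, for which we also give a polynomial algorithm. As an application we show that every $m(2k-1)$-strong digraph has $m$ spanning $k$-strong subdigraphs such that no arc belongs to more than two of them. We close with some open problems.\\

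\noindent{\bf Keywords:} out-branching, in-branching, vertex-connectivity, Edmonds' branching theorem, independent spanning trees, arc-disjoint spanning subdigraphs, polynomial algorithm.
\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a digraph with a specified vertex $s$, its {\bf root}. An {\bf out-branching} rooted at $s$ is a spanning tree of $D$ whose arcs all point away from $s$; in an {\bf in-branching} they all point towards $s$. Paths with the same ends are {\bf internally disjoint} if no two of them share an arc or an inner vertex. We call $D$ {\bf rooted $k$-arc-connected} if it has $k$ arc-disjoint $(s,v)$-paths for every $v\neq s$, and {\bf rooted $k$-connected} if it has $k$ internally disjoint $(s,v)$-paths for every $v\neq s$.

Which disjoint spanning structures are forced by high connectivity? For arc-connectivity the basic answer is due to Edmonds.

\begin{theorem}\cite{edmonds}\label{thm:edmonds}
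A digraph has $k$ arc-disjoint out-branchings rooted at $s$ if and only if it is rooted $k$-arc-connected.
\end{theorem}

Any $j$ of these branchings form a rooted $j$-arc-connected digraph. Hence Theorem \ref{thm:edmonds} says that a rooted $(a+b)$-arc-connected digraph splits into a rooted $a$-arc-connected and a rooted $b$-arc-connected one.

Much less is known about vertex-connectivity. Bang-Jensen and Kriesell \cite{bangkriesell} asked whether high vertex-connectivity guarantees that a graph has an acyclic orientation with an out-branching and an in-branching which are arc-disjoint, and they proved that 4-regular 4-connected graphs have one. Here we ask for vertex-connectivity in the conclusion as well. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} used rigidity theory to show that every sufficiently connected graph has many edge-disjoint $k$-connected spanning subgraphs, which settled a conjecture of Kriesell. Their theorem concerns undirected graphs and loses a factor depending on $k$. For digraphs, a single cheapest rooted $k$-connected spanning subdigraph can be found in polynomial time \cite{frank,franktardos}.

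The classical candidate for a vertex version of Theorem \ref{thm:edmonds} is the following. Out-branchings rooted at $s$ are {\bf independent} if, for every $v\neq s$, their $(s,v)$-paths are internally disjoint. Frank conjectured that every rooted $k$-connected digraph has $k$ independent out-branchings. This holds for $k=2$ \cite{whitty} and for acyclic digraphs \cite{huckacyclic}, but Huck \cite{huck} showed that it fails for every $k\geq 3$. The undirected version was conjectured by Zehavi and Itai \cite{zehavi} and holds for $k\leq 4$ \cite{cheriyan,curran,itai,zehavi}.

Let us call out-branchings $B_1,\ldots,B_k$ rooted at $s$ {\bf weakly independent} if they are arc-disjoint and, for every $j$, the union of any $j$ of them is rooted $j$-connected. Independent branchings have this property. The difference is that the $j$ paths to a vertex may now switch between the $j$ chosen branchings. Our main result is that, in this form, Edmonds' theorem holds for vertex-connectivity.

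\begin{theorem}\label{thm:main}
A digraph has $k$ weakly independent out-branchings rooted at $s$ if and only if it is rooted $k$-connected. The branchings can be found in polynomial time.
\end{theorem}

\begin{corollary}\label{cor:split}
The arc set of every rooted $(k_1+\cdots+k_m)$-connected digraph can be partitioned into spanning subdigraphs $D_1,\ldots,D_m$ such that $D_i$ is rooted $k_i$-connected for every $i$.
\end{corollary}

The bound is sharp for all $k_1,\ldots,k_m$, because every vertex other than $s$ needs $k_1+\cdots+k_m$ entering arcs.

A digraph is {\bf $k$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. For such digraphs we can prescribe a different root for each branching (Theorem \ref{thm:roots}). Combining out-branchings with in-branchings then gives the following.

\begin{theorem}\label{thm:half}
Every $m(2k-1)$-strong digraph has $m$ spanning $k$-strong subdigraphs such that each arc belongs to at most two of them.
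\end{theorem}

We do not prove that the subdigraphs in Theorem \ref{thm:half} can be made arc-disjoint when the connectivity is larger. This question is discussed in Section \ref{sec:remarks}.

All these results follow from Theorem \ref{thm:systems}. Its proof combines two known devices. One is the contraction of tight sets, and the other is the enlargement of a root set, as in Lov\'asz's proof \cite{lovasz} of Theorem \ref{thm:edmonds}. Lov\'asz adds one arc at a time. We instead add, in one step, all arcs from a vertex of the root set to vertices outside it. Once the tight sets have been dealt with, this step is possible, and it prevents the vertex from being counted twice in any cut (Lemma \ref{lem:shift}).

\section{Notation and Preliminaries}

For standard terminology see \cite{bang2009}. Digraphs are finite and have no loops, but parallel arcs are allowed. Paths are directed and may consist of a single vertex. We write $[k]=\{1,\ldots,k\}$. An arc {\bf enters} a vertex set $X$ if its head is in $X$ and its tail is not.

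A {\bf star} is a non-empty set of arcs with a common tail and pairwise distinct heads. A star enters $X$ if one of its arcs does.

\begin{definition}
A {\bf $k$-system} $\cS$ consists of a digraph $D=(V,A)$ with $V\neq\emptyset$, a partition of $A$ into stars, and sets $R_1,\ldots,R_k\subseteq V$, called its {\bf root sets}.
\end{definition}

From now on, the word star refers to a member of the given partition. Different stars may have the same tail, and root sets may intersect. When we delete arcs from a system, we delete them from their stars and discard the stars that become empty.

For $F\subseteq A$, $C\subseteq[k]$ and $X\subseteq V$ put
\begin{align*}
\rho_F(X)&=\mbox{the number of stars containing an arc of $F$ that enters $X$},\\
r_C(X)&=|\{i\in C: R_i\cap X\neq\emptyset\}|.
\end{align*}
If all stars are single arcs, then $\rho_A(X)$ counts the arcs entering $X$. If the arcs leaving each vertex form one star, then $\rho_A(X)$ counts the in-neighbours of $X$ outside $X$.

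Recall that a set function $g$ is {\bf submodular} if $g(X)+g(Y)\geq g(X\cap Y)+g(X\cup Y)$ for all $X,Y$.

\begin{lemma}\label{lem:submod}
For all $F\subseteq A$ and $C\subseteq[k]$, the function $\rho_F+r_C$ is submodular.
\end{lemma}

\pf For $Z\subseteq V$, let $\chi_Z(X)$ be $1$ if $X$ meets $Z$, and $0$ otherwise. The function $\chi_Z$ is submodular, and the submodular inequality holds with equality when $|Z|=1$. We have $r_C=\sum_{i\in C}\chi_{R_i}$. If a star $S$ has tail $u$, and $H$ is the set of heads of the arcs in $S\cap F$, then $S$ contributes $\chi_{H\cup\{u\}}-\chi_{\{u\}}$ to $\rho_F$. So $\rho_F+r_C$ is a sum of submodular functions. \qed

\medskip
We need Menger's theorem in the following form.

\begin{lemma}\label{lem:menger}
For $F\subseteq A$, $C\subseteq[k]$ and $v\in V$ the following are equivalent.
\begin{itemize}
\item[(a)] $\rho_F(X)+r_C(X)\geq|C|$ for every $X\subseteq V$ containing $v$.
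\item[(b)] The digraph $(V,F)$ has paths $P_i$, $i\in C$, such that $P_i$ goes from a vertex of $R_i$ to $v$, and no star contains arcs of two of these paths.
\end{itemize}
\end{lemma}

\pf Build a network on $V$, a source $\sigma$, a node $z_i$ for each $i\in C$, and a node $z_S$ for each star $S$. For $i\in C$ add an arc $\sigma z_i$ of capacity $1$ and arcs of infinite capacity from $z_i$ to all vertices of $R_i$. For a star $S$ with tail $u$ add an arc $uz_S$ of capacity $1$ and arcs of infinite capacity from $z_S$ to the heads of the arcs in $S\cap F$. Since integral flows decompose into paths and cycles, (b) holds if and only if there is a flow of value $|C|$ from $\sigma$ to $v$.

Consider a cut of finite capacity whose sink side meets $V$ in $X$. This side contains every $z_i$ for which $R_i$ meets $X$, and every $z_S$ for which $S\cap F$ has a head in $X$. Hence the capacity is at least $\rho_F(X)+r_C(X)$, with equality if the sink side has no further nodes. Now apply the max-flow min-cut theorem. \qed

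\section{Systems of stars}

Let $\cS$ be a $k$-system and put
\[
f(X)=\rho_A(X)+r_{[k]}(X).
\]
We call $\cS$ {\bf feasible} if $f(X)\geq k$ for every non-empty $X\subseteq V$. A set $X$ is {\bf tight} if $f(X)=k$, and {\bf non-trivial} if $2\leq|X|<|V|$.

\begin{definition}
A {\bf packing} of $\cS$ is a sequence $B=(B_1,\ldots,B_k)$ of pairwise disjoint subsets of $A$ such that, for each $i$, every vertex outside $R_i$ is the head of exactly one arc of $B_i$, and no vertex of $R_i$ is the head of an arc of $B_i$. For $C\subseteq[k]$ we write $B_C=\bigcup_{i\in C}B_i$ and
\[
f_C(X)=\rho_{B_C}(X)+r_C(X).
\]
The packing is {\bf good} if $f_C(X)\geq|C|$ for every $C\subseteq[k]$ and every non-empty $X\subseteq V$.
\end{definition}

By Lemma \ref{lem:menger} with $C=\{i\}$, in a good packing every vertex can be reached from $R_i$ along $B_i$. Thus $B_i$ is a spanning forest of out-trees whose set of roots is $R_i$. In particular, it is an out-branching when $|R_i|=1$.

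We shall prove that every feasible system has a good packing by means of two reductions. The functions belonging to systems $\cS',\cS'',\cS^*$ and to their packings carry the corresponding superscripts.

For the first reduction, let $X$ be a non-trivial tight set of a feasible system $\cS$. The {\bf outer system} $\cS'$ arises by contracting $X$ to a new vertex $x$, as follows.
\begin{itemize}
\item The arcs with both ends in $X$ are deleted, and the arcs leaving $X$ get $x$ as their tail.
\item In each star that enters $X$, all arcs entering $X$ are replaced by one arc with the same tail and with head $x$.
\item We put $R'_i=(R_i\setminus X)\cup\{x\}$ if $R_i$ meets $X$, and $R'_i=R_i$ otherwise.
\end{itemize}
Different stars stay different, even if both now have tail $x$. If $Y\subseteq V$ contains $X$ or is disjoint from $X$, and $Y'$ is its image under the contraction, then $f'(Y')=f(Y)$. Hence $\cS'$ is feasible.

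Suppose that $B'$ is a packing of $\cS'$, and let $J=\{i\in[k]:R_i\cap X=\emptyset\}$. As $X$ is tight, exactly $|J|$ stars enter $X$, so exactly $|J|$ arcs of $\cS'$ have head $x$. Each $B'_i$ with $i\in J$ contains one of these arcs. We can therefore list the stars entering $X$ as $S_i$, $i\in J$, in such a way that the arc to $x$ coming from $S_i$ lies in $B'_i$. The {\bf inner system} $\cS''$ determined by $B'$ consists of the induced subdigraph $D[X]$, the stars inherited from $\cS$, and the root sets
\[
R''_i=\begin{cases}
\{v\in X: v\mbox{ is the head of an arc of }S_i\}&\mbox{if }i\in J,\\
R_i\cap X&\mbox{if }i\notin J.
\end{cases}
\]

\begin{lemma}\label{lem:glue}
Let $X$ be a non-trivial tight set of a feasible $k$-system $\cS$, and let $B'$ be a good packing of the outer system. Then the inner system $\cS''$ determined by $B'$ is feasible. Furthermore, if $\cS''$ has a good packing, then so does $\cS$.
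\end{lemma}

\pf Let $Y\subseteq X$. A star of $\cS$ that enters $Y$ either has its tail in $X$ or is one of the $S_i$. Stars of the first kind correspond to the stars of $\cS''$ entering $Y$. For $i\in J$, the set $R_i$ misses $Y$, and $S_i$ enters $Y$ if and only if $R''_i$ meets $Y$. For $i\notin J$, the set $R_i$ meets $Y$ if and only if $R''_i$ does. So $f''(Y)=f(Y)$, and $\cS''$ is feasible.

Now let $B''$ be a good packing of $\cS''$. Let $B_i$ consist of $B''_i$ and all arcs of $D$ that correspond to arcs of $B'_i$. In particular, for $i\in J$, all arcs of $S_i$ that enter $X$ belong to $B_i$. The sets $B_i$ are pairwise disjoint. A vertex outside $X$ has the same in-degree in $B_i$ as in $B'_i$. The same holds for vertices of $X$ and $B''_i$, except that for $i\in J$ each vertex of $R''_i$ receives one arc of $S_i$. Thus $B$ is a packing of $\cS$.

Fix $C\subseteq[k]$. We first evaluate $f_C$ on three kinds of sets.

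If $Y\neq\emptyset$ contains $X$ or is disjoint from $X$, then
\begin{equation}\label{eq:outer}
f_C(Y)=f'_C(Y')\geq|C|.
\end{equation}
If $\emptyset\neq Y\subseteq X$ and $i\in J$, then $S_i$ contains an arc of $B_C$ entering $Y$ if and only if $i\in C$ and $R''_i$ meets $Y$. Counting as in the first paragraph, we get
\begin{equation}\label{eq:inner}
f_C(Y)=f''_C(Y)\geq|C|.
\end{equation}
For $X$ itself we have $\rho_{B_C}(X)=|C\cap J|$ and $r_C(X)=|C\setminus J|$, so
\begin{equation}\label{eq:tight}
f_C(X)=|C|.
\end{equation}

Non-empty sets disjoint from $X$ are covered by (\ref{eq:outer}). If $Y$ meets $X$, then Lemma \ref{lem:submod} and (\ref{eq:outer})--(\ref{eq:tight}) give
\[
f_C(Y)\geq f_C(Y\cap X)+f_C(Y\cup X)-f_C(X)\geq|C|.
\]
Hence $B$ is good. \qed

\medskip
For the second reduction, let $\cS$ be feasible and suppose that $R_i\neq V$ for some $i$. The set $V\setminus R_i$ meets at most $k-1$ root sets, so some star $S$ enters it. The tail $u$ of $S$ lies in $R_i$. Let $T$ be the set of \emph{all} arcs of $S$ whose head is outside $R_i$, and let $M$ be the set of these heads. The {\bf shifted system} $\cS^*$ is obtained by deleting $T$ and replacing $R_i$ by $R_i\cup M$.

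\begin{lemma}\label{lem:shift}
Let $\cS$ be a feasible $k$-system with no non-trivial tight set, and let $\cS^*$ be a shifted system. Then $\cS^*$ is feasible. Furthermore, if $\cS^*$ has a good packing, then so does $\cS$.
\end{lemma}

\pf Only one star loses arcs and no root set shrinks, so $f^*(Y)\geq f(Y)-1$ for every $Y\subseteq V$. If $Y$ is non-trivial, then $f(Y)\geq k+1$ and hence $f^*(Y)\geq k$. No star enters $V$, so $f^*(V)\geq f(V)$. For $v\notin M$ we have $f^*(\{v\})=f(\{v\})$. The same is true for $v\in M$, since $v$ loses the star $S$ and joins the $i$th root set, to which it did not belong. Thus $\cS^*$ is feasible.

Let $B^*$ be a good packing of $\cS^*$. Put $B_i=B^*_i\cup T$, and $B_h=B^*_h$ for $h\neq i$. Every vertex of $M$ is the head of exactly one arc of $T$ and of no arc of $B^*_i$, so $B$ is a packing of $\cS$. We claim that
\[
f_C(Y)\geq f^*_C(Y)\quad\mbox{for all }C\subseteq[k]\mbox{ and }Y\subseteq V,
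\]
which implies that $B$ is good.

Every star counted in $f^*_C(Y)$ is also counted in $f_C(Y)$. So the claim is clear unless $r^*_C(Y)>r_C(Y)$. In that case $i\in C$, the set $Y$ meets $M$ but misses $R_i$, and $r^*_C(Y)=r_C(Y)+1$. Since $u\in R_i$, we have $u\notin Y$. Therefore an arc of $T\subseteq B_C$ enters $Y$, and $S$ is counted in $f_C(Y)$. On the other hand, all arcs of $S\setminus T$ have their heads in $R_i$, so none of them enters $Y$, and $S\setminus T$ contributes nothing to $f^*_C(Y)$. The additional star makes up for the lost root set, and the claim follows. \qed

\begin{theorem}\label{thm:systems}
A $k$-system has a good packing if and only if it is feasible.
\end{theorem}

\pf If there is a good packing, then $f(X)\geq f_{[k]}(X)\geq k$ for every non-empty $X$.

For the converse, let $\cS$ be feasible and use induction on $|V|+|A|$. If $R_i=V$ for all $i$, then $(\emptyset,\ldots,\emptyset)$ is a good packing. So assume that some root set differs from $V$.

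Suppose first that there is a non-trivial tight set. The outer system is feasible, and it has fewer vertices and no more arcs than $\cS$. By induction it has a good packing $B'$. The inner system determined by $B'$ is also smaller than $\cS$, and it is feasible by Lemma \ref{lem:glue}. So it has a good packing too, and Lemma \ref{lem:glue} gives a good packing of $\cS$.

Otherwise, take a shifted system. It has the same vertices as $\cS$ and fewer arcs, and we are done by induction and Lemma \ref{lem:shift}. \qed

\medskip
When all stars are single arcs, Theorem \ref{thm:systems} is the strong form of Edmonds' theorem \cite{edmonds}, with prescribed root sets. Next we check that the proof is algorithmic.

\begin{theorem}\label{thm:alg}
There is a polynomial algorithm which finds a good packing of any feasible $k$-system.
\end{theorem}

\pf The algorithm follows the induction above. To look for a non-trivial tight set, we compute for every triple $a,b,c$ of distinct vertices a set $X$ minimizing $f(X)$ subject to $a,b\in X$ and $c\notin X$. This is a minimum cut problem in the network of Lemma \ref{lem:menger}, taken with $F=A$ and $C=[k]$, with sources $\sigma,c$ and sinks $a,b$. Forming the smaller systems and combining their packings also takes polynomial time.

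It remains to bound the number of recursive calls. If $|V|=1$, then all root sets equal $V$ and there is nothing to do. For $|V|\geq 2$ put $\mu=2|V|-3+|A|\geq 1$. A shift lowers $\mu$ by at least one. The outer and inner systems have at least two vertices each, and together they have $|V|+1$ vertices and at most $|A|$ arcs. Hence $\mu'+\mu''\leq\mu-1$. By induction there are at most $\mu$ calls in all. \qed

\section{Rooted connectivity splits without loss}

We prove Theorem \ref{thm:main} in a form that also contains Theorem \ref{thm:edmonds}. Let $D=(V,A)$ have root $s$ and let $U\subseteq V\setminus\{s\}$. We call $D$ {\bf rooted $(k,U)$-connected} if, for every $v\neq s$, it has $k$ arc-disjoint $(s,v)$-paths no two of which share an inner vertex belonging to $U$. For $U=\emptyset$ this is rooted $k$-arc-connectivity, and for $U=V\setminus\{s\}$ it is rooted $k$-connectivity.

\begin{theorem}\label{thm:U}
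Every rooted $(k,U)$-connected digraph has $k$ arc-disjoint out-branchings rooted at $s$ such that, for every $j$, the union of any $j$ of them is rooted $(j,U)$-connected. They can be found in polynomial time.
\end{theorem}

\pf From each class of parallel arcs with tail in $U$ keep only one arc. This preserves rooted $(k,U)$-connectivity, since a system of paths as in the definition uses at most one arc leaving each vertex of $U$. For each $u\in U$ of positive out-degree, let the arcs leaving $u$ form one star. Let every other arc be a star by itself, and put $R_1=\cdots=R_k=\{s\}$.

A family of $(s,v)$-paths uses no star twice if and only if the paths are arc-disjoint and share no inner vertex in $U$. So Lemma \ref{lem:menger}, with $F=A$ and $C=[k]$, shows that the system is feasible. By Theorems \ref{thm:systems} and \ref{thm:alg} we can find a good packing $B$. Its members are arc-disjoint out-branchings rooted at $s$. By Lemma \ref{lem:menger} again, $(V,B_C)$ is rooted $(|C|,U)$-connected for every $C\subseteq[k]$. \qed

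\medskip
\noindent{\bf Proof of Theorem \ref{thm:main} and Corollary \ref{cor:split}.}
The union of $k$ weakly independent out-branchings is rooted $k$-connected by definition. The converse is Theorem \ref{thm:U} with $U=V\setminus\{s\}$. For the corollary, divide the branchings into groups of sizes $k_1,\ldots,k_m$, let $D_i$ be the union of the $i$th group, and add all unused arcs to $D_1$. \qed

\medskip
Replace each edge of a $k$-connected graph by two opposite arcs. The resulting digraph is rooted $k$-connected from every vertex, so Theorem \ref{thm:main} gives the following relaxation of the Zehavi--Itai conjecture for all $k$.

\begin{corollary}
Let $s$ be a vertex of a $k$-connected graph $G$. Then $G$ has $k$ spanning trees such that every edge lies in at most two of them and, for every $j$, the union of any $j$ of them contains $j$ internally disjoint paths from $s$ to each other vertex.
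\end{corollary}

\section{Out- and in-branchings in $k$-strong digraphs}

A {\bf fan} from a vertex set $R$ to a vertex $v$ consists of one $(w,v)$-path for each $w\in R$, such that any two of these paths have only $v$ in common. If $v\in R$, then one of the paths is trivial. Fans from $v$ to $R$ are defined in the same way.

\begin{theorem}\label{thm:roots}
Let $s_1,\ldots,s_k$ be distinct vertices of a $k$-strong digraph $D$. Then $D$ has arc-disjoint out-branchings $B^+_1,\ldots,B^+_k$, with $B^+_i$ rooted at $s_i$, such that for every $C\subseteq[k]$ the digraph $\bigcup_{i\in C}B^+_i$ contains a fan from $\{s_i:i\in C\}$ to every vertex. They can be found in polynomial time.
\end{theorem}

\pf We may assume that $D=(V,A)$ has no parallel arcs. Let the arcs leaving each vertex form one star, and put $R_i=\{s_i\}$. Let $X\subseteq V$ be non-empty, and let $N$ be the set of vertices outside $X$ with an arc to $X$. Then $\rho_A(X)=|N|$.

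If $X\cup N\neq V$, then $D-N$ is not strongly connected, so $|N|\geq k$. If $X\cup N=V$, then each of the distinct vertices $s_i$ lies in $X$ or in $N$, so $|N|+r_{[k]}(X)\geq k$. Thus the system is feasible, and we can find a good packing.

For given $C$ and $v$, Lemma \ref{lem:menger} provides $(s_i,v)$-paths, $i\in C$, which lie in the union of the corresponding branchings and use no star twice. Every vertex other than $v$ on such a path is the tail of one of its arcs. Hence the paths form a fan. \qed

\medskip
Reversing all arcs gives the corresponding statement for in-branchings. We now use both.

\begin{theorem}\label{thm:strong}
Every $\ell$-strong digraph $D$ has spanning subdigraphs $H_1,\ldots,H_\ell$ such that each arc belongs to at most two of them and, for every $k\geq 1$, the union of any $2k-1$ of them is $k$-strong. They can be found in polynomial time.
\end{theorem}

\pf Choose distinct vertices $s_1,\ldots,s_\ell$. Let $B^+_1,\ldots,B^+_\ell$ be out-branchings as in Theorem \ref{thm:roots}, and let $B^-_1,\ldots,B^-_\ell$ be in-branchings with the same roots, obtained from its reversed form. Put $H_i=B^+_i\cup B^-_i$. An arc lies in at most one of the out-branchings and in at most one of the in-branchings.

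Let $C\subseteq[\ell]$ have size $2k-1$, and put $H=\bigcup_{i\in C}H_i$ and $R=\{s_i:i\in C\}$. The digraph $H$ has more than $\ell\geq k$ vertices. Let $W$ be a set of at most $k-1$ vertices and let $u,v\notin W$. There is a fan from $u$ to $R$ in $H$, and $W$ meets at most $k-1$ of its paths. So $u$ reaches at least $k$ vertices of $R$ in $H-W$. In the same way, at least $k$ vertices of $R$ reach $v$ in $H-W$. Since $|R|=2k-1$, some vertex of $R$ has both properties. Hence $H-W$ contains a $(u,v)$-path. \qed

\medskip
Theorem \ref{thm:half} follows by taking $\ell=m(2k-1)$ and dividing the $H_i$ into $m$ groups of size $2k-1$. Its bound is optimal up to a factor of $4$, since the conclusion forces every vertex to have in-degree at least $mk/2$.

\section{Remarks and open problems}\label{sec:remarks}

The branchings supplied by Theorem \ref{thm:edmonds} need not be weakly independent, even if the digraph is rooted $k$-connected and they use all of its arcs. Take three parallel arcs from $s$ to each of $a,b,u$, together with the arcs $av,uv,wv,bw,uw,vw$. This digraph is rooted $3$-connected. Each of the sets
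\[
\{uv,vw\},\qquad\{uw,wv\},\qquad\{av,bw\}
\]
extends to an out-branching by three arcs leaving $s$, and these branchings can be taken arc-disjoint. But $u$ separates $s$ from $v$ in the union of the first two. Weakly independent branchings are obtained from $\{uv,uw\}$, $\{av,vw\}$ and $\{bw,wv\}$.

Corollary \ref{cor:split} has no exact counterpart for strong connectivity. Consider the digraph on $\mathbb{Z}_4$ with arcs from $i$ to $i+1$ and to $i+2$ (see \cite{bangyeo}). It is $2$-strong, has eight arcs, and has only one Hamiltonian cycle. So it does not contain two arc-disjoint strongly connected spanning subdigraphs. Bang-Jensen and Yeo \cite{bangyeo} conjectured that sufficiently high arc-connectivity forces two such subdigraphs. Theorem \ref{thm:half} settles only the half-integral relaxation of the corresponding question for vertex-connectivity, because our proof gives no control over the arcs shared by an out-branching and an in-branching.

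\begin{problem}
Is there, for every $k\geq 2$, an integer $K$ such that every $K$-strong digraph has two arc-disjoint spanning $k$-strong subdigraphs?
\end{problem}

The factor $2k-1$ in Theorem \ref{thm:half} comes only from the last step of the proof of Theorem \ref{thm:strong}.

\begin{problem}
Does every $mk$-strong digraph have $m$ spanning $k$-strong subdigraphs such that each arc belongs to at most two of them?
\end{problem}

By Huck's examples \cite{huck}, the word ``weakly'' cannot be dropped from Theorem \ref{thm:main}. They do not rule out that it can be dropped at the price of higher connectivity.

\begin{problem}
Is there, for every $k\geq 3$, an integer $K$ such that every rooted $K$-connected digraph has $k$ independent out-branchings?
\end{problem}

\end{document}
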